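\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\vac}{\mathbf 1}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{thmm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{coro}[lem]{Corollary}

\begin{document}

\begin{center}
{\Large\bf A Direct Proof of the Dong--Mason Theorems on\\[3pt]
Holomorphic Vertex Operator Algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dong and Mason proved that a strongly rational, holomorphic vertex
operator algebra $V$ of central charge $8$ or $16$ is a lattice theory,
and that at central charge $24$ either $V$ is a lattice theory or $V_1$
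is semisimple (possibly $0$) of rank less than $24$. We deduce these
theorems directly from Zhu's results on graded traces, without the
structure theory of strongly rational vertex operator algebras on which
the original proof rests. The identification of the conformal vector
with the Sugawara vector comes out as a by-product.
\end{abstract}

\section{Introduction}

A positive-definite, even, unimodular lattice of rank at most $24$ is
determined by its root system. There is one such lattice of rank $8$,
there are two of rank $16$, and there are twenty-four of rank $24$, among
which only the Leech lattice $\Lambda$ has no roots [CS]. Venkov
[CS, Chapter 18] explained why the root systems are so constrained: a
theta series weighted by a harmonic quadratic polynomial is a cusp form
of weight $6$, $10$ or $14$, and so must vanish.

Each of these lattices $L$ gives a holomorphic vertex operator algebra
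$V_L$ ([B], [FLM]). Schellekens [Sch] began the classification of all
holomorphic theories of central charge $24$, and Dong and Mason [DM2]
proved the three theorems below, with no assumption of unitarity. Our aim
is to give a simpler proof of them. In the statements, $V$ is a
$C_2$-cofinite, holomorphic vertex operator algebra of CFT type and of
central charge $c$.

\begin{thmm}\label{t1}
If $c=8$ then $V\cong V_{E_8}$.
\end{thmm}

\begin{thmm}\label{t2}
If $c=16$ then $V\cong V_L$, where $L$ is $E_8+E_8$ or $\Gamma_{16}$.
\end{thmm}

\begin{thmm}\label{t3}
If $c=24$ then the Lie algebra $V_1$ is reductive, and $V$ falls under
exactly one of four cases.

(a) $V_1=0$.

(b) $V_1$ is abelian of dimension $24$, and $V\cong V_\Lambda$.

(c) $V_1$ is semisimple of rank $24$, and $V\cong V_L$ for the even
unimodular lattice $L$ of rank $24$ having the same root system as $V_1$.

(d) $V_1$ is non-zero and semisimple of rank less than $24$.
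\end{thmm}

The proof in [DM2] computes the Killing form of $V_1$ and then quotes the
main theorems of a companion paper [DM1]: $V_1$ is reductive, its rank is
at most $c$, and equality forces $V$ to be a lattice theory. Most of the
difficulty lies in the last of these. It is proved in [DM1], in greater
generality, by means of growth estimates for vector-valued modular forms
[KM], representations of the Virasoro algebra, and a uniqueness theorem
for simple current extensions. That theory also uses the semisimplicity
of the action of a Cartan subalgebra. Mason [Mas, Section 7] points out
that the proof of this in [DM1] is incomplete, and completes it using
algebraic groups.

We need none of these tools. Our plan is to show first that, in the cases
where a lattice is expected, the conformal vector $\omega$ equals the
Heisenberg conformal vector $\omega_H$ of a Cartan subalgebra $H$.
Venkov's argument gives the identity
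\begin{equation}\label{casimir}
\sum_i u^i_{-1}u^i=\frac{2\dim V_1}{c}\,\omega
\end{equation}
for an orthonormal basis $\{u^i\}$ of $V_1$. In the abelian case this
already reads $\omega=\omega_H$. If $V_1$ is semisimple of rank $c$, the
square of the zero mode of $\omega-\omega_H$ produces a cusp form with
non-negative coefficients, and again $\omega=\omega_H$. Once this is
known, the Heisenberg vacuum space is a sum of one-dimensional weight
spaces. So $H$ automatically acts semisimply, and the vertex operators
can simply be written down. Apart from textbook material on vertex
algebras, Lie algebras, modular forms and lattices, we assume only two
results of Zhu, stated as (I) and (II) below. Both are also used in [DM2].

Several of the ingredients have appeared before. Lemma \ref{ltrace} says
that each $V_n$ is a conformal $2$-design, and its proof is H\"ohn's
version [H] of Venkov's argument. Casimir vectors such as the left side
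of (\ref{casimir}) were introduced by Matsuo [Mat]; see Tuite [T] for
their relation to the Sugawara vector and Yamauchi [Y, Proposition 4.6]
for their relation to designs. The use of a trace form to get
reductivity, the grading by $H$-weights, and the deduction of the rank
bound from Lemma \ref{lpos} follow [DM1] and [KM]. Squaring a zero mode
is a device from [DM2, Section 4]. There it is applied to
$\omega-\omega_{aff}$ after the theorems have been proved, and it relies
on the absence of cusp forms of weight $4$. Applying it to
$\omega-\omega_H$, and relying on positivity instead, turns it into a
proof of the theorems. Finally, Proposition \ref{plattice} is a
reconstruction argument of a familiar type (cf.\ [LX] and
[DGM, Proposition 6.4]), which we give in full.

Section 2 contains the trace identities and the two propositions on
$\omega_H$. The theorems are proved in Section 3. In Section 4 we read
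off from (\ref{casimir}) the result of [DM2] on the Sugawara vector.

\section{Preliminary results}

We use the standard notation of [FLM], [FHL] and [LL], with
$Y(v,z)=\sum v_nz^{-n-1}$ and $Y(\omega,z)=\sum L(n)z^{-n-2}$. From now
on $c\in\{8,16,24\}$, and $V$ is \emph{holomorphic} (rational, with $V$
itself as its only simple module), \emph{$C_2$-cofinite} (the vectors
$u_{-2}v$ span a subspace of finite codimension) and of \emph{CFT type}
($V=\C\vac\oplus V_1\oplus V_2\oplus\cdots$). The space $V_1$ is a Lie
algebra under $[u,v]=u_0v$, and it acts on each $V_n$ by $u\mapsto u_0$.
Put $d=\dim V_1$.

The contragredient of $V$ is simple, hence isomorphic to $V$. So $V$ has
a non-degenerate, symmetric, invariant bilinear form [FHL, Section 5.3],
which we scale so that $\ip{\vac}{\vac}=-1$. The adjoint of $L(n)$ is
$L(-n)$. Hence the $V_n$ are mutually orthogonal, and $L(1)V_1=0$ because
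$L(-1)\vac=0$. For $u,v\in V_1$, the adjoint of $u_n$ is $-u_{-n}$, and
we have $u_1v=\ip uv\vac$ and $[L(m),u_n]=-nu_{m+n}$. In particular,
\begin{equation}\label{uu}
L(1)u_{-1}u=0,\qquad L(2)u_{-1}u=\ip uu\vac .
\end{equation}

For $v\in V_k$ let $o(v)=v_{k-1}$ and
$Y[v,z]=e^{kz}Y(v,e^z-1)=\sum v[n]z^{-n-1}$, and extend both definitions
linearly. The operators $Y[v,z]$ define Zhu's second vertex operator
algebra structure on $V$. It has a grading $V=\bigoplus V_{[k]}$, and a
primary vector in $V_k$ lies in $V_{[k]}$. With $q=e^{2\pi i\tau}$, put
\[
Z(v)=\tr_V o(v)q^{L(0)-c/24},\qquad
\eta=q^{1/24}\prod_{n\ge1}(1-q^n).
\]
The two results that we take from [Z] (see also [DLM]) are the following.

\medskip
(I) There is a character $\chi$ of $SL(2,\Z)$ such that, for every
$v\in V_{[k]}$, the series $Z(v)$ converges on the upper half-plane and
transforms with weight $k$ and character $\chi$.

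\medskip
(II) [Z, Proposition 4.3.5] For $a,b\in V$,
\[
\tr_V o(a)o(b)q^{L(0)-c/24}=Z(a[-1]b)-\sum_{k\ge1}G_{2k}\,Z(a[2k-1]b),
\]
where $G_{2k}$ is a constant multiple of the Eisenstein series of weight
$2k$.

\begin{lem}\label{lmod}
For $v\in V_{[k]}$, the function $\eta^cZ(v)$ is a holomorphic modular
form on $SL(2,\Z)$ of weight $k+c/2$ and trivial character. If $c=8$ or
$16$ then $d=31c$, and if $c=24$ then $\dim V_2=196884$.
\end{lem}

\begin{proof}
By (I), $\eta^cZ(v)$ transforms with weight $k+c/2$ and some character.
It is a power series in $q$, and the conjugates of
$\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ generate
$SL(2,\Z)$, so the character is trivial. Thus
$\eta^cZ(\vac)=1+(d-c)q+\cdots$ is $E_4=1+240q+\cdots$ if $c=8$, and is
$E_4^2$ if $c=16$. If $c=24$ then $Z(\vac)$ differs by a constant from
$E_4^3/\eta^{24}=q^{-1}+744+196884q+\cdots$.
\end{proof}

\begin{lem}\label{ltrace}
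If $a\in V_2$ and $L(1)a=0$, then
$\displaystyle\tr_{V_n}o(a)=-\frac{2n\dim V_n}{c}\ip a\omega$ for all $n$.
\end{lem}

\begin{proof}
Since $L(2)a=-\ip a\omega\vac$, the vector
$p=a+\frac2c\ip a\omega\omega$ is primary. As $o(p)\vac=0$, Lemma
\ref{lmod} shows that $\eta^cZ(p)$ is a cusp form of weight $6$, $10$ or
$14$. Hence $Z(p)=0$.
\end{proof}

\begin{coro}\label{cforms}
For $u,v\in V_1$,
\[
\tr_{V_1}u_0v_0=2\Big(\frac dc-1\Big)\ip uv,\qquad
\tr_{V_2}u_0v_0=\Big(\frac{4\dim V_2}{c}-2d-6\Big)\ip uv .
\]
\end{coro}

\begin{proof}
By polarization we may take $v=u$. By (\ref{uu}), Lemma \ref{ltrace}
applies to $a=u_{-1}u$, and $\ip a\omega=-\ip uu$. Moreover
$o(a)=u_0^2+2\sum_{m\ge1}u_{-m}u_m$. From
\[
\tr_{V_n}u_{-m}u_m=\tr_{V_{n-m}}u_mu_{-m}
=\tr_{V_{n-m}}u_{-m}u_m+m\ip uu\dim V_{n-m}
\]
we see that $\sum_{m\ge1}u_{-m}u_m$ has trace $\ip uu$ on $V_1$ and trace
$(d+3)\ip uu$ on $V_2$.
\end{proof}

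\begin{coro}\label{ccas}
Identity (\ref{casimir}) holds for any orthonormal basis $\{u^i\}$ of
$V_1$.
\end{coro}

\begin{proof}
Let $C=\sum_iu^i_{-1}u^i$. For $a\in V_2$ and $u\in V_1$, skew-symmetry
gives $o(a)u=u_1a-L(-1)u_2a=u_1a$. Therefore
\[
\tr_{V_1}o(a)=\sum_i\ip{u^i_1a}{u^i}=-\ip aC .
\]
By Lemma \ref{ltrace}, $C-\frac{2d}c\omega$ is orthogonal to the kernel
of $L(1)$ in $V_2$, so it equals $L(-1)x$ for some $x\in V_1$. Applying
$L(1)$ and using (\ref{uu}), we get $0=2x$.
\end{proof}

Now let $H\subset V_1$ be an abelian subalgebra on which the form is
non-degenerate, with orthonormal basis $h^1,\dots,h^l$. We identify $H$
with its dual. Its modes satisfy
$[h_m,h'_n]=m\ip h{h'}\delta_{m,-n}$, so by [FLM, Theorem 1.7.3]
\[
V=M(1)\otimes\Omega,\qquad M(1)=\C[h^i_{-n}\mid 1\le i\le l,\ n>0],
\]
where $\Omega=\bigoplus\Omega_n$ is the space of vectors killed by all
$h_n$ with $h\in H$, $n>0$. Consequently, if an operator $X$ commutes
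with $L(0)$ and with all $h_n$, then
\begin{equation}\label{omega}
\eta^l\,\tr_VXq^{L(0)-c/24}
=q^{(l-c)/24}\sum_{n\ge0}(\tr_{\Omega_n}X)q^n .
\end{equation}
Put
\[
\omega_H=\frac12\sum_{i=1}^lh^i_{-1}h^i,\qquad \omega'=\omega-\omega_H,
\]
and write $L_H(n)$ and $L'(n)=L(n)-L_H(n)$ for their modes. On $\Omega$
we have $L_H(0)=\frac12\sum_i(h^i_0)^2$. Since
$[L_H(m),h_n]=-nh_{m+n}=[L(m),h_n]$, the operators $L'(m)$ commute with
all $h_n$, hence with all $L_H(n)$. As $\omega'=L'(-2)\vac$, it follows
that
\begin{equation}\label{prime}
\omega'\in\Omega,\qquad L'(n)\omega'=L(n)\omega'\quad(n\ge0).
\end{equation}

\begin{lem}\label{lpos}
Let $f=\sum_{n\ge0}a_nq^{n+s}$ converge on the upper half-plane, where
$s>0$ and all $a_n\ge0$. If there is a real $k$ such that
$f(i/y)=y^kf(iy)$ for all $y>0$, then $f=0$.
\end{lem}

\begin{proof}
The left side is a non-negative, non-decreasing function of $y$, and the
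right side tends to $0$ as $y\to\infty$.
\end{proof}

\begin{prop}\label{prank}
Suppose that $V_1$ is non-zero and semisimple, with a Cartan subalgebra
$H$ of dimension $l$. Then $l\le c$, and if $l=c$ then $\omega=\omega_H$.
\end{prop}

\begin{proof}
By Corollary \ref{cforms}, the form on $V_1$ is a non-zero rational
multiple of the Killing form. So it is non-degenerate on $H$, and
$\ip\alpha\alpha\in\Q$ for every weight $\alpha$ of a finite-dimensional
$V_1$-module.

By Lemma \ref{lmod}, $Z(\vac)$ is invariant under $\tau\mapsto-1/\tau$.
So the non-zero function $f=\eta^lZ(\vac)$ satisfies
$f(i/y)=y^{l/2}f(iy)$. If $l>c$, then (\ref{omega}) with $X=1$
contradicts Lemma \ref{lpos}.

Let $l=c$. By (\ref{uu}) we have $L(1)\omega'=0$ and
$L(2)\omega'=\frac12(c-l)\vac=0$. Thus $\omega'$ is primary, so
$\omega'\in V_{[2]}$, and $Z(\omega')=0$ by Lemma \ref{ltrace}. By
(\ref{prime}), $Y(\omega',z)\omega'=2\omega'z^{-2}+O(z^{-1})$, and so the
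same is true of $Y[\omega',z]\omega'$. That is,
$\omega'[1]\omega'=2\omega'$ and $\omega'[m]\omega'=0$ for $m\ge2$. Every
term of the sum in (II) therefore vanishes for $a=b=\omega'$, and
(\ref{omega}) gives
\[
\sum_{n\ge0}\big(\tr_{\Omega_n}L'(0)^2\big)q^n
=\eta^cZ(\omega'[-1]\omega').
\]
Since $\omega'[-1]\omega'\in V_{[4]}$, this is a modular form of weight
$4+c/2$, a multiple of $4$. Its constant term is $0$ because
$L'(0)\vac=0$. Its coefficients are non-negative, because the eigenvalues
of $L'(0)$ on $\Omega_n$ are the rational numbers
$n-\frac12\ip\alpha\alpha$, where $\alpha$ runs over the weights of $H$
on $\Omega_n$. By Lemma \ref{lpos} the form is zero, so all these
eigenvalues are zero. But $\omega'\in\Omega$ and
$L'(0)\omega'=2\omega'$. Hence $\omega'=0$.
\end{proof}

In the next proposition $H$ is again any non-degenerate abelian
subalgebra of $V_1$. We do not assume that it acts semisimply.

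\begin{prop}\label{plattice}
If $\omega=\omega_H$, then the weights of $H$ on $V$ form a
positive-definite, even, unimodular lattice $L$ of rank $c$, and
$V\cong V_L$.
\end{prop}

\begin{proof}
Applying $L(2)$ shows that $l=c$. We use two standard consequences of the
simplicity of $V$ ([LL, Proposition 4.5.6] and [DL, Proposition 11.9]):
if $0\ne w\in V$, then the vectors $v_nw$ $(v\in V,\ n\in\Z)$ span $V$,
and $Y(v,z)w\ne0$ whenever $v\ne0$.

\medskip
\emph{Step 1: The weight spaces.}
For $\alpha\in H$ let $V^\alpha=M(1)\otimes\Omega^\alpha$ be the
simultaneous generalized eigenspace of the $h_0$ with eigenvalues
$\ip\alpha h$, and let $L=\{\alpha\mid V^\alpha\ne0\}$. The $h_0$ are
derivations, so the modes of $V^\alpha$ map $V^\beta$ into
$V^{\alpha+\beta}$. By the two facts just quoted, $L$ is closed under
negation and addition.

On $\Omega^\alpha$ the only eigenvalue of $L(0)=\frac12\sum_i(h^i_0)^2$
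is $\frac12\ip\alpha\alpha$. Thus
$\Omega^\alpha\subset V_{\ip\alpha\alpha/2}$. It follows that
$\ip\alpha\alpha$ is a positive even integer for $0\neq\alpha\in L$. It
also follows that $\Omega^0=\C\vac$, so that $V^0$ is generated by $H$.
For $\alpha\in L$ choose a common eigenvector $e^\alpha\in\Omega^\alpha$
of the $h_0$. Then $V^\alpha$ is spanned by the $v_ne^\alpha$ with
$v\in V^0$, and these lie in $M(1)\otimes e^\alpha$. Hence
$\Omega^\alpha=\C e^\alpha$.

\medskip
\emph{Step 2: The lattice.}
Any finite $\Z$-independent subset of $L$ has an integral,
positive-definite Gram matrix, and so is $\C$-independent. Thus $L$ has
finite rank $r\le c$. It is contained in the dual of the lattice spanned
by $r$ independent elements, so it is itself a positive-definite even
lattice. By Step 1 and (\ref{omega}), its theta function is
$\Theta_L=\eta^cZ(\vac)$. Lemma \ref{lmod} and Poisson summation give
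\[
y^{c/2}\Theta_L(iy)=\Theta_L(i/y)
=y^{r/2}(\det L)^{-1/2}\,\Theta_{L^*}(iy).
\]
Letting $y\to\infty$, we get $r=c$ and $\det L=1$. In particular
$H=\C\otimes L$.

\medskip
\emph{Step 3: The vertex operators.}
For $\alpha\in L$ put
$E^\pm_\alpha(z)=\exp\big(-\sum_{\pm n>0}\alpha_nz^{-n}/n\big)$. Since
$[h_n,Y(e^\alpha,z)]=\ip\alpha hz^nY(e^\alpha,z)$, the series
$E^-_\alpha(z)^{-1}Y(e^\alpha,z)E^+_\alpha(z)^{-1}$ commutes with all
$h_n$, $n\ne0$. So it acts on the factor $\Omega$ alone. By comparing
$H$-weights and $L(0)$-weights, we see that it sends $e^\beta$ to a
multiple of $z^{\ip\alpha\beta}e^{\alpha+\beta}$. The multiple is
non-zero because $Y(e^\alpha,z)e^\beta\ne0$. Thus
\begin{equation}\label{vo}
Y(e^\alpha,z)=E^-_\alpha(z)E^+_\alpha(z)\,e_\alpha z^{\alpha_0},
\end{equation}
where $e_\alpha$ is an invertible operator on $\Omega$ taking
$\Omega^\beta$ to $\Omega^{\alpha+\beta}$, and $e_\alpha\vac=e^\alpha$.
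We have
\[
E^+_\alpha(z)E^-_\beta(w)
=(1-w/z)^{\ip\alpha\beta}E^-_\beta(w)E^+_\alpha(z),\qquad
z^{\alpha_0}e_\beta=z^{\ip\alpha\beta}e_\beta z^{\alpha_0},
\]
so the locality of $Y(e^\alpha,z)$ and $Y(e^\beta,w)$ amounts to
$e_\alpha e_\beta=(-1)^{\ip\alpha\beta}e_\beta e_\alpha$.

Fix a basis $\gamma^1,\dots,\gamma^c$ of $L$. For
$\alpha=\sum m_i\gamma^i$ put
$g_\alpha=e_{\gamma^1}^{m_1}\cdots e_{\gamma^c}^{m_c}$, and rescale
$e^\alpha$ so that $e^\alpha=g_\alpha\vac$. (The $e^{\gamma^i}$ are
unchanged.) Then $g_\alpha^{-1}e_\alpha$ fixes $\vac$ and commutes with
every $e_{\gamma^i}$, so it is the identity of $\Omega$. Hence, for
$\beta=\sum n_j\gamma^j$,
\[
e_\alpha e^\beta=g_\alpha g_\beta\vac
=\varepsilon(\alpha,\beta)e^{\alpha+\beta},\qquad
\varepsilon(\alpha,\beta)
=\prod_{i>j}(-1)^{m_in_j\ip{\gamma^i}{\gamma^j}} .
\]
This $\varepsilon$ is a $2$-cocycle with commutator
$(-1)^{\ip\alpha\beta}$, so (\ref{vo}) is the formula defining
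$Y(e^\alpha,z)$ on $V_L=M(1)\otimes\C[L]$ in [FLM]. As $H$ and the
$e^\alpha$ generate $V$, and $\omega=\omega_H$, the evident linear
isomorphism $V\to V_L$ is an isomorphism of vertex operator algebras.
\end{proof}

\section{Proof of the Theorems}

By Corollary \ref{cforms}, the Killing form of $V_1$ is
$2(d/c-1)\ip{\ }{\ }$. Cartan's criteria show that $V_1$ is semisimple if
$d\ne c$, and solvable if $d=c$.

\medskip
\emph{Case 1: $c=8$ or $16$.}
By Lemma \ref{lmod}, $d=31c\le496$. So $V_1$ is semisimple, and its rank
$l$ is at most $c$ by Proposition \ref{prank}. A simple Lie algebra of
rank $r\le16$ has dimension at most $31r$, with the exception of $B_{16}$
and $C_{16}$. These two have dimension $528$ and so cannot occur in
$V_1$. Hence $31c=d\le31l$, and $l=c$. By Propositions \ref{prank} and
\ref{plattice}, $V\cong V_L$ with $L$ even and unimodular of rank $c$.
Theorems \ref{t1} and \ref{t2} follow from the list of such lattices.

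\medskip
\emph{Case 2: $c=24$ and $d=24$.}
Here $V_1$ is solvable. By Lie's theorem it acts on $V_2$ by triangular
matrices, so $\tr_{V_2}u_0v_0=0$ for $u\in[V_1,V_1]$ and $v\in V_1$. But
$\tr_{V_2}u_0v_0=32760\ip uv$ by Lemma \ref{lmod} and Corollary
\ref{cforms}. Hence $[V_1,V_1]=0$. With $H=V_1$, identity
(\ref{casimir}) says that $\omega_H=\omega$, and Proposition
\ref{plattice} gives $V\cong V_L$. Since $V_1=H$, the lattice $L$ has no
roots, and so it is the Leech lattice. This is (b).

\medskip
\emph{Case 3: $c=24$ and $d\ne24$.}
If $d=0$ we have (a). Otherwise $V_1$ is non-zero and semisimple, of rank
$l\le24$ by Proposition \ref{prank}. If $l<24$ we have (d). If $l=24$
then $V\cong V_L$ by Propositions \ref{prank} and \ref{plattice}. The
roots of $(V_L)_1$ are the vectors of squared length $2$ in $L$, so we
have (c).

\medskip
The four alternatives exclude one another, and $V_1$ is reductive in each
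of them. This proves Theorem \ref{t3}. \qed

\section{The Sugawara element}

We end by recovering the level formula of [Sch] and [DM2], together with
Proposition 4.1 of [DM2]. The original proof of the latter, which has
been adapted to central charges $32$ and $40$ in [AMM], passes through
highest weight modules for affine Lie algebras. Here it is a restatement
of (\ref{casimir}).

Let $V_1=\g_1\oplus\cdots\oplus\g_n$ be non-zero and semisimple, with
$\g_i$ simple of dual Coxeter number $h_i^\vee$. Let $(\ ,\ )$ be the
invariant form on $\g_i$ for which long roots have squared length $2$.
The level $k_i\ne0$ is defined by $\ip{\ }{\ }=k_i(\ ,\ )$ on $\g_i$.
If $\{u^{ij}\}_j$ is a basis of $\g_i$ which is orthonormal for
$\ip{\ }{\ }$, then the Sugawara vector is
\[
\omega_{aff}=\sum_{i=1}^n\frac{k_i}{2(k_i+h_i^\vee)}
\sum_ju^{ij}_{-1}u^{ij}.
\]

\begin{prop}
We have $h_i^\vee/k_i=(d-c)/c$ for every $i$, and $\omega_{aff}=\omega$.
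\end{prop}

\begin{proof}
The Killing form of $\g_i$ is $2h_i^\vee(\ ,\ )$, so the first assertion
follows from Corollary \ref{cforms}. Thus $k_i+h_i^\vee=k_id/c\ne0$, and
every coefficient in $\omega_{aff}$ equals $c/(2d)$. The $\g_i$ are
mutually orthogonal, so (\ref{casimir}) gives $\omega_{aff}=\omega$.
\end{proof}

\begin{thebibliography}{DGM}

\bibitem[AMM]{AMM} M. Ampagouni, G. Mason and M. H. Mertens, Balanced
root systems and a Schellekens-type list for holomorphic vertex operator
algebras of central charge $32$, arXiv:2602.12312.

\bibitem[B]{B} R. E. Borcherds, Vertex algebras, Kac--Moody algebras, and
the Monster, \emph{Proc. Natl. Acad. Sci. USA} \textbf{83} (1986),
3068--3071.

\bibitem[CS]{CS} J. H. Conway and N. J. A. Sloane, \emph{Sphere Packings,
Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem[DGM]{DGM} L. Dolan, P. Goddard and P. Montague, Conformal field
theories, representations and lattice constructions, \emph{Comm. Math.
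Phys.} \textbf{179} (1996), 61--120.

\bibitem[DL]{DL} C. Dong and J. Lepowsky, \emph{Generalized Vertex
Algebras and Relative Vertex Operators}, Progress in Math. \textbf{112},
Birkh\"auser, 1993.

\bibitem[DLM]{DLM} C. Dong, H. Li and G. Mason, Modular-invariance of
trace functions in orbifold theory and generalized moonshine, \emph{Comm.
Math. Phys.} \textbf{214} (2000), 1--56.

\bibitem[DM1]{DM1} C. Dong and G. Mason, Rational vertex operator
algebras and the effective central charge, \emph{Int. Math. Res. Not.}
(2004), 2989--3008; arXiv:math/0201318.

\bibitem[DM2]{DM2} C. Dong and G. Mason, Holomorphic vertex operator
algebras of small central charge, \emph{Pacific J. Math.} \textbf{213}
(2004), 253--266; arXiv:math/0203005.

\bibitem[FHL]{FHL} I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic
approaches to vertex operator algebras and modules, \emph{Mem. Amer.
Math. Soc.} \textbf{104} (1993).

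\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, \emph{Vertex
Operator Algebras and the Monster}, Academic Press, 1988.

\bibitem[H]{H} G. H\"ohn, Conformal designs based on vertex operator
algebras, \emph{Adv. Math.} \textbf{217} (2008), 2301--2335.

\bibitem[KM]{KM} M. Knopp and G. Mason, On vector-valued modular forms
and their Fourier coefficients, \emph{Acta Arith.} \textbf{110} (2003),
117--124.

\bibitem[LL]{LL} J. Lepowsky and H. Li, \emph{Introduction to Vertex
Operator Algebras and Their Representations}, Progress in Math.
\textbf{227}, Birkh\"auser, 2004.

\bibitem[LX]{LX} H. Li and X. Xu, A characterization of vertex algebras
associated to even lattices, \emph{J. Algebra} \textbf{173} (1995),
253--270.

\bibitem[Mas]{Mas} G. Mason, Lattice subalgebras of strongly regular
vertex operator algebras, in: \emph{Conformal Field Theory, Automorphic
Forms and Related Topics}, Springer, 2014; arXiv:1110.0544.

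\bibitem[Mat]{Mat} A. Matsuo, Norton's trace formulae for the Griess
algebra of a vertex operator algebra with larger symmetry, \emph{Comm.
Math. Phys.} \textbf{224} (2001), 565--591.

\bibitem[Sch]{Sch} A. N. Schellekens, Meromorphic $c=24$ conformal field
theories, \emph{Comm. Math. Phys.} \textbf{153} (1993), 159--185.

\bibitem[T]{T} M. P. Tuite, The Virasoro algebra and some exceptional Lie
and finite groups, arXiv:math/0610322.

\bibitem[Y]{Y} H. Yamauchi, Extended Griess algebras and Matsuo--Norton
trace formulae, arXiv:1206.3380.

\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex
operator algebras, \emph{J. Amer. Math. Soc.} \textbf{9} (1996),
237--302.

\end{thebibliography}

\end{document}
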